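\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Hyp}{\mathbf{H}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Nullity of complete minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns complete minimal hypersurfaces of four-dimensional space forms whose Gauss--Kronecker curvature vanishes identically. We give a mechanism that produces such a hypersurface from any complete bounded minimal disk in $\R^3$. In $\R^4$ the result is not a cylinder, which answers a question of Dajczer, Kasioumis, Savas-Halilaj and Vlachos.

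We then determine how much curvature control forces a cylinder. A bound $\Scal\geq -G(r)$, with $G$ nondecreasing, does so if and only if $\int^\infty G^{-1/2}=\infty$.

Finally, we show that the Euclidean examples are locally irreducible, nowhere ruled, and isometrically deformable, so the three-dimensional exception in the rigidity theorem of Dajczer and Gromoll does occur. The examples in $\Sph^4$ and $\Hyp^4$ lie outside the known classifications.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A submanifold has \emph{nullity} if its second fundamental form $A$ has a nontrivial kernel at every point. For a hypersurface, this says that the Gauss--Kronecker curvature $\det A$ vanishes identically. The basic minimal examples in $\R^4$ are the \emph{cylinders} $L^2\times\R$ over minimal surfaces $L^2\subset\R^3$. Locally there are many others \cite{DG85a,Bry91,DF01}, but completeness is a severe restriction. Complete flat hypersurfaces are cylinders over curves \cite{HN59}, and a complete minimal hypersurface $M^n\subset\R^{n+1}$ on which $A$ has rank two splits off a factor $\R^{n-3}$ \cite{DG85a}. Dimension three is therefore the critical case. Takagi \cite{Tak72} found a complete noncylindrical hypersurface of $\R^4$ with nullity, but it is not minimal. The following problem is posed in \cite{DKSV17}.

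\begin{question}\label{Q:cylinder}
(Dajczer--Kasioumis--Savas-Halilaj--Vlachos). Is there a complete three-dimensional minimal submanifold of Euclidean space that has nullity and is not a cylinder?
\end{question}

Hasanis--Savas-Halilaj--Vlachos \cite{HSV05} showed that there is no such hypersurface of $\R^4$ if $A$ has no zeros and the scalar curvature is bounded from below. The strongest obstruction is the main theorem of \cite{DKSV17}: a complete minimal submanifold $M^3\subset\R^n$ with nullity is a cylinder whenever the Omori--Yau maximum principle holds on $M$. This covers all proper immersions, and all submanifolds whose curvature grows at most quadratically in the intrinsic distance $r$ from a point.

The same situation arose for Mok's problem on negatively curved K\"ahler metrics on the bidisk, where every obstruction needed a lower curvature bound. Broder--Gaussier \cite{BG26} recently showed that this bound cannot be dropped. They start from an immersion that is both \emph{complete} and \emph{bounded}, shrink it, and place it in a curved model space. The induced metric changes by a bounded factor, so it stays complete, and it acquires the desired curvature. We apply their idea to Question~\ref{Q:cylinder}. A holomorphic immersion remains holomorphic when the ambient metric is changed, but a minimal immersion does not remain minimal, so for us the change of model requires solving a nonlinear system. Boundedness enters only through the fact that the induced metric has a bounded potential.

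Our first theorem describes this mechanism. Let $\D$ be the unit disk, let $\Q^4_c$ denote $\Hyp^4$, $\R^4$, $\Sph^4$ for $c=-1,0,1$, and let $t$ be the second coordinate on $\D\times\R$.

\begin{theorem}\label{thm:mechanism}
Let $\mathcal P$ be the class of holomorphic maps $\psi:\D\to\C^2\setminus\{0\}$ such that the metric $|\psi|^4|\dd z|^2$ is complete and $|\psi|^4\leq\Delta\varphi$ for some bounded smooth function $\varphi$. The Weierstrass spinor of every complete bounded conformal minimal immersion $\D\to\R^3$ belongs to $\mathcal P$. For each $c$, every $\psi\in\mathcal P$ gives rise to a complete minimal immersion $X:\D\times\R\to\Q^4_c$ such that:
\begin{enumerate}
\item $\partial_t\in\ker A$ everywhere, and $A$ has rank two outside $Z\times\R$ for a closed discrete set $Z\subset\D$;
\item the plane field orthogonal to $\partial_t$ is a contact structure.
\end{enumerate}
\end{theorem}

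\noindent On a cylinder, the planes orthogonal to the kernel of $A$ are integrable. Theorem~\ref{thm:mechanism} thus answers Question~\ref{Q:cylinder}, in the lowest possible codimension.

\begin{theorem}\label{thm:cylinder}
There is a complete minimal immersion $\R^3\to\R^4$ with $\det A\equiv0$ that is not a cylinder on any open subset.
\end{theorem}

The curvature of such a hypersurface must be unbounded. By choosing $\psi$ to be a lacunary series, we find the exact rate of growth at which cylinders cease to be the only examples.

\begin{theorem}\label{thm:threshold}
Let $G:[0,\infty)\to(0,\infty)$ be smooth and nondecreasing. There is a complete noncylindrical minimal hypersurface of $\R^4$ with $\det A\equiv0$ and $\Scal\geq-G(r)$ if and only if
\[
\int_0^\infty G(r)^{-1/2}\,\dd r\ <\ \infty .
\]
\end{theorem}

\noindent The necessity of the condition is a consequence of \cite{DKSV17}. Its sufficiency is new.

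Dimension three is also exceptional for isometric rigidity. Dajczer--Gromoll \cite{DG90} proved that a complete hypersurface of $\R^{n+1}$, $n\geq3$, can be deformed isometrically only along strips ruled by affine $(n-1)$-planes, provided that it contains no open subset $L^3\times\R^{n-3}$ with $L^3$ unbounded. Cylinders over deformable surfaces show that some hypothesis of this kind is needed. The theorem leaves undecided whether an irreducible factor $L^3$ can carry any further deformation, and we know of no earlier example in which it does.

\begin{theorem}\label{thm:deformable}
There is a complete Riemannian manifold $M^3$ with a smooth family of isometric minimal immersions $X_\vartheta:M\to\R^4$, $0\leq\vartheta<\pi$, no two of which differ by a rigid motion on any open set. No open subset of $M$ is a Riemannian product, and no $X_\vartheta$ is ruled by planes, or is a cone, on any open set.
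\end{theorem}

In the other two space forms, complete minimal hypersurfaces with nullity have been classified under similar hypotheses, first in \cite{HSV07a,HSV07b} and then more generally in \cite{DKSV18,DKSV19}. In $\Hyp^4$, if the scalar curvature is bounded from below, they are totally geodesic or generalized cones. In $\Sph^4$, if the Omori--Yau principle holds, they are totally geodesic or, on an open dense set, locally the unit tangent bundle of a $1$-isotropic minimal surface in $\R^5$. Neither hypothesis can be removed.

\begin{theorem}\label{thm:spaceforms}
For every $\delta>0$, both $\Hyp^4$ and $\Sph^4$ contain a complete immersed minimal hypersurface with $\det A\equiv0$ and $|A|\leq C(1+r)^{1+\delta}$, no open subset of which is of any of the types just listed.
\end{theorem}

\noindent Like Question~\ref{Q:cylinder} and the results of \cite{DKSV17,DKSV18,DKSV19}, our theorems allow $A$ to vanish, which it does along the geodesics $Z\times\R$. We do not decide whether $Z$ can be made empty.

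\section{Minimal hypersurfaces of vanishing Gauss--Kronecker curvature}\label{sec:mechanism}

\subsection{Structure equations}
\noindent We first reduce the construction to a system of equations on the disk. This local step is essentially known. For $c=0$ it amounts to Bryant's twisted cones \cite{Bry91}, and closely related equations appear in \cite{HSV07a,HSV07b}. We give a proof that treats the three space forms together.

\textit{Convention.} We write $z=x+iy$, $\Delta=\partial_x^2+\partial_y^2$, and $\dd^cu=u_x\dd y-u_y\dd x$. Thus
\begin{equation}\label{eq:dc}
\dd\dd^cu=\Delta u\,\dd x\wedge\dd y,\qquad \dd^cu\wedge\dd z=i\,\dd u\wedge\dd z .
\end{equation}

Let $(\sigma,S)$ be the pair of functions $(\sinh,\sin)$, $(\mathrm{id},\mathrm{id})$, or $(\sin,\sinh)$, according as $c=-1$, $0$, or $1$. Then $\sigma''=-c\sigma$. For real $t$ and $f$, put $w:=\sigma(t+if)$ and $w':=\sigma'(t+if)$. The addition formulas give
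\begin{equation}\label{eq:trig}
|w|^2=\sigma(t)^2+S(f)^2,\qquad 2\im(w\overline{w'})=S(2f),\qquad |w'|^2+c|w|^2=S'(2f).
\end{equation}
If $\frac14\leq f\leq\frac34$, then in all three cases $S(f)\geq\frac15$, $S(2f)>0$, and $S'(2f)\geq\cos\frac32>0$.

\begin{proposition}\label{prop:structure}
Let $\rho:\D\to(0,\infty)$ and $f:\D\to[\frac14,\frac34]$ be smooth, let $q$ be holomorphic on $\D$, and suppose that
\begin{equation}\label{eq:system}
\Delta\log\rho\ =\ \frac{|q|^2}{\rho^2}-\rho^2S'(2f),\qquad \Delta f\ =\ -\rho^2S(2f).
\end{equation}
Then there is a minimal immersion $X:\D\times\R\to\Q^4_c$ with fundamental forms
\begin{equation}\label{eq:forms}
\mathrm g\ =\ \rho^2|w|^2|\dd z|^2+(\dd t+\dd^cf)^2,\qquad A\ =\ \re\,(qw\,\dd z^2).
\end{equation}
Its principal curvatures are $0$ and $\pm|q|/(\rho^2|w|)$, and $\partial_t\in\ker A$. The plane field $\partial_t^\perp$ is a contact structure. If it is identified with $\C$ by means of $\dd z$, then
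\begin{equation}\label{eq:splitting}
\nabla_V\partial_t\ =\ \frac{w'}{w}\,V\qquad\text{for }V\perp\partial_t .
\end{equation}
If $\rho^2|\dd z|^2$ is complete, then $\mathrm g$ is complete and $q\not\equiv0$.
\end{proposition}

\begin{proof}
Consider real $1$-forms $\omega_j$ and $\omega_{jk}=-\omega_{kj}$, $1\leq j,k\leq4$, on the simply connected manifold $\D\times\R$. They are the coframe and connection forms of a moving frame $(X;e_1,\dots,e_4)$ in $\Q^4_c$ if and only if
\[
\dd\omega_j=\sum_k\omega_{jk}\wedge\omega_k,\qquad \dd\omega_{jk}=\sum_l\omega_{jl}\wedge\omega_{lk}-c\,\omega_j\wedge\omega_k .
\]
We take $\omega_4=\omega_{34}=0$, and abbreviate
\[
\omega=\omega_1+i\omega_2,\quad \theta=\omega_3,\quad \beta=\omega_{12},\quad \eta=\omega_{31}+i\omega_{32},\quad \chi=\omega_{41}-i\omega_{42}.
\]
The structure equations then read
\begin{gather}
\dd\omega=-i\beta\wedge\omega+\theta\wedge\eta,\qquad \dd\eta=-i\beta\wedge\eta-c\,\theta\wedge\omega,\qquad \dd\chi=i\beta\wedge\chi,\label{eq:first}\\
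\re(\chi\wedge\omega)=0,\qquad \re(\chi\wedge\eta)=0,\label{eq:second}\\
\dd\theta=\re(\bar\eta\wedge\omega),\qquad \dd\beta=\tfrac i2\left(\chi\wedge\bar\chi-\eta\wedge\bar\eta-c\,\omega\wedge\bar\omega\right).\label{eq:third}
\end{gather}
Define
\[
\omega:=\rho w\,\dd z,\quad \eta:=\rho w'\,\dd z,\quad \chi:=\frac q\rho\,\dd z,\quad \theta:=\dd t+\dd^cf,\quad \beta:=\dd^c\log\rho .
\]
By \eqref{eq:dc}, we have $\dd(t+if)\wedge\dd z=\theta\wedge\dd z$ and $\dd\log\rho\wedge\dd z=-i\beta\wedge\dd z$. Together with $\sigma''=-c\sigma$ and the holomorphy of $q$, this gives \eqref{eq:first}. The equations \eqref{eq:second} hold because $\omega$, $\eta$, $\chi$ are multiples of $\dd z$. After division by $\dd x\wedge\dd y$, the equations \eqref{eq:third} become
\[
\Delta f=-2\rho^2\im(w\overline{w'}),\qquad \Delta\log\rho=\frac{|q|^2}{\rho^2}-\rho^2\left(|w'|^2+c|w|^2\right),
\]
and by \eqref{eq:trig} this is \eqref{eq:system}. Hence the moving frame exists.

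Since $|w|\geq\frac15$, the forms $\omega_1,\omega_2,\theta$ are independent. So $X$ is an immersion with metric $|\omega|^2+\theta^2$, and $e_3=\partial_t$. Its second fundamental form with respect to $-e_4$ is
\[
\re(\chi\,\omega)\ =\ \re\,(qw\,\dd z^2)\ =\ \re\left(\frac{q}{\rho^2w}\,\omega^2\right),
\]
which has the stated eigenvalues and kernel. The identity $\eta=(w'/w)\,\omega$ is \eqref{eq:splitting}. The contact condition holds because
\[
\theta\wedge\dd\theta\ =\ -\rho^2S(2f)\,\dd t\wedge\dd x\wedge\dd y\ \neq\ 0 .
\]

Suppose now that $\rho^2|\dd z|^2$ is complete. We have
\begin{equation}\label{eq:lower}
\mathrm g\ \geq\ \tfrac1{25}\,\rho^2|\dd z|^2 ,
\end{equation}
so a path of finite $\mathrm g$-length projects into a compact subset of $\D$. Over this subset, $\dd t=\theta-\dd^cf$ has bounded $\mathrm g$-norm, so $t$ is bounded along the path as well. Thus $\mathrm g$ is complete. If $q\equiv0$, then $\rho^2|\dd z|^2$ has Gaussian curvature $S'(2f)\geq\cos\frac32$, and the Bonnet--Myers theorem would make $\D$ compact.
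\end{proof}

\textit{Remark.} For $c=0$, the map $N:=e_3$ is a minimal disk in $\Sph^3$ with metric $\rho^2|\dd z|^2$. The hypersurface is the twisted cone $X=Y+tN$ of \cite{Bry91}, where $\dd Y=N\dd^cf-f\dd^cN$. A positive lower bound on $f$ is what removes the vertex of the cone. The same formula applies in $\R^5$ to the complete superminimal disks that lie in a small ball of $\Sph^4$ \cite{For20}, with $f$ a linear coordinate. This gives a shorter answer to Question~\ref{Q:cylinder} in codimension two, which does not seem to have been noticed. Those disks come from twistor theory, and they yield no hypersurface.

\subsection{Conformal metrics of bounded potential}
\noindent We shall solve \eqref{eq:system} in a space adapted to bounded potentials. Let
\[
\Gamma F(z)\ :=\ \frac1{2\pi}\int_\D\log\left|\frac{1-z\bar\zeta}{z-\zeta}\right|F(\zeta)\,\dd\mathrm{A}(\zeta)
\]
be the Green operator, so that $-\Delta\Gamma F=F$. Let $\mathcal K$ be the Banach space of continuous functions $F$ on $\D$, with values in a given Euclidean vector space, for which
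\[
\|F\|\ :=\ \sup_\D\,\Gamma|F|\ +\ \sup_{z\in\D}\,(1-|z|)^2|F(z)|\ <\ \infty .
\]
This norm is monotone in $|F|$, and $\|ab\|\leq\|a^2\|^{1/2}\|b^2\|^{1/2}$ for real functions $a,b$ by the Cauchy--Schwarz inequality. The gradient estimate in (3) below uses the device familiar from Wolff's proof of the corona theorem (see \cite[Chapter VIII]{Gar81}).

\begin{lemma}\label{lem:Green}
\begin{enumerate}
\item Let $m\geq0$ be continuous, and suppose that $m\leq\Delta\varphi$ in the sense of distributions for a bounded continuous function $\varphi$. Then $\Gamma m\leq\sup\varphi-\inf\varphi$.
\item If $\psi\in\mathcal P$, then $|\psi|^4\in\mathcal K$.
\item If $F\in\mathcal K$, then $u:=\Gamma F$ is locally of class $\mathcal C^{1,\alpha}$ for all $\alpha<1$. For an absolute constant $C$,
\[
|u|\leq\|F\|,\qquad (1-|z|)|\nabla u|\leq C\|F\|,\qquad \big\||\nabla u|^2\big\|\leq C\|F\|^2 .
\]
\end{enumerate}
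\end{lemma}

\begin{proof}
(1) For $s<1$, let $\Gamma_s$ be the Green operator of $s\D$. The function $\varphi+\Gamma_sm$ is subharmonic on $s\D$ and equals $\varphi$ on the boundary. Hence $\Gamma_sm\leq\sup\varphi-\varphi$. Let $s\to1$ and use monotone convergence.

(2) By (1), $\Gamma|\psi|^4$ is bounded. On the disk $B_z:=\{|\zeta-z|\leq\frac12(1-|z|)\}$, the Green kernel is at least $\frac1{2\pi}\log2$. Since $|\psi|^4$ is subharmonic, the mean value inequality on $B_z$ gives $(1-|z|)^2|\psi(z)|^4\leq C\,\Gamma|\psi|^4(z)$.

(3) As $F$ is locally bounded, $u\in W^{2,p}_{\mathrm{loc}}$ for all finite $p$. The first inequality is immediate, and the second is the interior gradient estimate for Poisson's equation on $B_z$ (see \cite[Chapters 3 and 4]{GT}). For the third, put $\varphi:=|u|^2-2\|F\|\,\Gamma|F|$. Then
\[
\Delta\varphi\ =\ 2|\nabla u|^2-2\langle u,F\rangle+2\|F\|\,|F|\ \geq\ 2|\nabla u|^2,
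\]
and $\varphi$ has oscillation at most $3\|F\|^2$. By (1), $\Gamma|\nabla u|^2\leq\frac32\|F\|^2$. The weighted supremum of $|\nabla u|^2$ is bounded by the second inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mechanism} and the cylinder problem}
\noindent The function $\rho=|\psi|^2$ solves the Gauss equation of a minimal surface in $\R^3$,
\[
\Delta\log\rho=\frac{|q|^2}{\rho^2},\qquad q=2\det(\psi,\psi').
\]
After $\psi$ is scaled down, the remaining terms in \eqref{eq:system} are small in $\mathcal K$. One cannot simply perturb $\rho$ with $q$ fixed, because the linearization is then the Jacobi operator, whose potential is neither small nor of the favorable sign. Instead we keep $\psi$ fixed and perturb the Hermitian metric on $\C^2$ in which it is measured. The resulting equation is of the type that Hitchin \cite{Hit90} used to describe harmonic maps into $\Sph^3$.

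\begin{proposition}\label{prop:transplant}
Let $\psi\in\mathcal P$ and $c\in\{-1,0,1\}$. For every sufficiently small $\lambda>0$, the system \eqref{eq:system} has a solution $(\rho,f,q)$ as in Proposition~\ref{prop:structure} such that
\begin{equation}\label{eq:bounds}
\tfrac34\lambda|\psi|^2\ \leq\ \rho\ \leq\ \tfrac54\lambda|\psi|^2,\qquad |q|\ \leq\ C\lambda\,|\psi|\left(|\psi'|+\frac{|\psi|}{1-|z|}\right).
\end{equation}
\end{proposition}

\begin{proof}
Replacing $\psi$ by $\sqrt\lambda\,\psi$, we may assume that $\lambda=1$ and, by Lemma~\ref{lem:Green}(2), that $\mu:=\big\||\psi|^4\big\|$ is as small as we wish. Regard $\psi$ as a column vector. We seek a function $h$ with values in the positive Hermitian $2\times2$ matrices, and a real function $f$, such that
\begin{equation}\label{eq:matrix}
\begin{aligned}
\Delta h\ &=\ 4h_{\bar z}h^{-1}h_z-S'(2f)\,\rho\,\big(2h\psi\psi^*h-\rho h\big),\\
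\Delta f\ &=\ -\rho^2S(2f),
\end{aligned}
\qquad\text{where }\rho:=\psi^*h\psi .
\end{equation}
The right-hand side of the first equation is Hermitian, since $(h_z)^*=h_{\bar z}$.

Put $u:=(h-I,f-\frac12)$, with the Frobenius norm on the first component. Then \eqref{eq:matrix} takes the form
\[
-\Delta u\ =\ B(u)(\nabla u,\nabla u)+P(u,\psi).
\]
Here $B(u)$ is bilinear, $P(u,\psi)$ is a homogeneous polynomial of degree four in $(\psi,\bar\psi)$, and both depend smoothly on $u$ for $|u|\leq\frac14$. For $F\in\mathcal K$ with $\|F\|\leq R\leq\frac14$, set
\[
\mathcal TF\ :=\ B(u)(\nabla u,\nabla u)+P(u,\psi),\qquad u:=\Gamma F .
\]
Pointwise, we have $|\mathcal TF|\leq C(|\nabla u|^2+|\psi|^4)$ and
\[
|\mathcal TF_1-\mathcal TF_2|\ \leq\ C|u_1-u_2|\big(|\nabla u_1|^2+|\psi|^4\big)+C|\nabla(u_1-u_2)|\big(|\nabla u_1|+|\nabla u_2|\big).
\]
By Lemma~\ref{lem:Green}(3) and the Cauchy--Schwarz inequality, there is an absolute constant $C_1$ such that
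\[
\|\mathcal TF\|\leq C_1(R^2+\mu),\qquad \|\mathcal TF_1-\mathcal TF_2\|\leq C_1(R+\mu)\|F_1-F_2\| .
\]
Choose $R\leq\frac14$ with $C_1R\leq\frac14$, and take $\mu\leq R^2$. Then $\mathcal T$ is a contraction of the closed ball of radius $R$. Its fixed point gives a solution of \eqref{eq:matrix}, which is locally $\mathcal C^{1,\alpha}$ and hence smooth by Schauder theory. It satisfies
\begin{equation}\label{eq:h}
\tfrac34I\leq h\leq\tfrac54I,\qquad \tfrac14\leq f\leq\tfrac34,\qquad (1-|z|)|\nabla h|\leq C .
\end{equation}

It remains to define $q$ and to verify the first equation of \eqref{eq:system}. By \eqref{eq:matrix}, the matrix $\mathcal R:=\partial_{\bar z}(h^{-1}h_z)=h^{-1}(h_{z\bar z}-h_{\bar z}h^{-1}h_z)$ is
\[
\mathcal R\ =\ -\tfrac14S'(2f)\,\rho\,(2\psi\psi^*h-\rho I).
\]
Therefore
\[
\operatorname{tr}\mathcal R=0,\qquad \mathcal R\psi=-\tfrac14S'(2f)\rho^2\,\psi .
\]
The first identity says that $\log\det h$ is harmonic, so $\det h=|a|^2$ for a holomorphic function $a$ on $\D$. Define
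\[
\xi:=\psi'+h^{-1}h_z\psi,\qquad q:=2a\det(\psi,\xi).
\]
Since $\xi_{\bar z}=\mathcal R\psi$ is a multiple of $\psi$, the function $q$ is holomorphic. From $(h\psi)_z=h\xi$ we obtain $\rho_z=\psi^*h\xi$ and $\rho_{z\bar z}=\xi^*h\xi+\psi^*h\mathcal R\psi$. Hence
\[
\Delta\log\rho\ =\ 4\,\frac{(\psi^*h\psi)(\xi^*h\xi)-|\psi^*h\xi|^2}{\rho^2}-S'(2f)\rho^2 .
\]
The numerator is a Gram determinant, equal to $\det h\cdot|\det(\psi,\xi)|^2=\frac14|q|^2$. This proves \eqref{eq:system}, and the bounds \eqref{eq:bounds} follow from \eqref{eq:h}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mechanism}]
Let $\Xi:\D\to\R^3$ be a conformal minimal immersion. Since $\D$ is simply connected, there is a holomorphic map $\psi:\D\to\C^2\setminus\{0\}$, the Weierstrass spinor, such that
\[
2\,\Xi_z\ =\ \big(\psi_1^2-\psi_2^2,\ i(\psi_1^2+\psi_2^2),\ 2\psi_1\psi_2\big).
\]
The induced metric is $|\psi|^4|\dd z|^2$, and $\Delta|\Xi|^2=4|\psi|^4$. So $\psi\in\mathcal P$ if $\Xi$ is complete and bounded.

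Now let $\psi\in\mathcal P$ be arbitrary, and let $(\rho,f,q)$ be given by Proposition~\ref{prop:transplant}. By \eqref{eq:bounds}, the metric $\rho^2|\dd z|^2$ is uniformly equivalent to $|\psi|^4|\dd z|^2$, so it is complete. Proposition~\ref{prop:structure} provides the immersion $X$, with $Z$ the zero set of $q\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cylinder}]
The class $\mathcal P$ is nonempty, because complete bounded conformal minimal immersions $\D\to\R^3$ exist by Nadirashvili's theorem \cite{Nad96}. (Lemma~\ref{lem:series} below gives an independent proof that $\mathcal P\neq\emptyset$.) Apply Theorem~\ref{thm:mechanism} with $c=0$. If $X$ were a cylinder on an open set, then at the points of this set outside $Z\times\R$ the rulings would span $\ker A=\R\partial_t$. The plane field $\partial_t^\perp$ would be integrable there, which is impossible for a contact structure.
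\end{proof}

\section{Noncylindrical hypersurfaces of optimal curvature growth}\label{sec:growth}

\noindent Theorem~\ref{thm:threshold} will be deduced from the following statement, which holds in all three space forms. Here $r$ is the distance from $(0,0)\in\D\times\R$.

\begin{theorem}\label{thm:growth}
Let $G:[0,\infty)\to(0,\infty)$ be nondecreasing with $\int_0^\infty G^{-1/2}<\infty$, and let $c\in\{-1,0,1\}$. There are $\psi\in\mathcal P$ and $C\geq1$ such that the hypersurface of Theorem~\ref{thm:mechanism} satisfies $|A|^2\leq C\,G(Cr)$.
\end{theorem}

The spinor will be a lacunary series whose $k$th term contributes about $\varepsilon_k$ to the distance and $\varepsilon_k^2$ to the potential. This trade-off is the one behind Jones's complete bounded complex curves \cite{Jon79}. To bound the series from below at every point, we distribute its terms alternately between the two components, following Ramey--Ullrich \cite{RU91}.

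\begin{lemma}\label{lem:sequence}
There are positive numbers $\varepsilon_k$, $k\geq0$, with partial sums $s_k:=\sum_{j<k}\varepsilon_j$, such that
\[
\tfrac14\varepsilon_k\leq\varepsilon_{k+1}\leq\varepsilon_k,\qquad \sum\varepsilon_k=\infty,\qquad \sum\varepsilon_k^2<\infty,\qquad \varepsilon_k^{-2}\leq G(s_k).
\]
\end{lemma}

\begin{proof}
Let $\gamma:=G^{-1/2}$, which is nonincreasing and integrable. Set $\varepsilon_0:=\gamma(0)$ and $\varepsilon_k:=\max\{\gamma(s_k),\frac14\varepsilon_{k-1}\}$. The last property is clear, and the first follows from $\gamma(s_k)\leq\gamma(s_{k-1})\leq\varepsilon_{k-1}$. If $s_k$ had a finite limit $s$, then $\varepsilon_k\geq\gamma(s)>0$ for all $k$, which is absurd. Finally,
\[
\varepsilon_k^2\ \leq\ \gamma(s_k)\,\varepsilon_{k-1}+\tfrac1{16}\varepsilon_{k-1}^2\ \leq\ \int_{s_{k-1}}^{s_k}\gamma+\tfrac1{16}\varepsilon_{k-1}^2 .
\]
Summing over $k$ bounds the partial sums of $\sum\varepsilon_k^2$.
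\end{proof}

\textit{Notation.} Put $a_k:=8^k\sqrt{\varepsilon_k}$, so that $4\leq a_{k+1}/a_k\leq8$. Put $n_0:=0$ and $n_{k+1}:=n_k+64^k$, and define
\[
\psi(z)\ :=\ \Big(\sum_{k\ \mathrm{even}}a_kz^{n_k},\ \sum_{k\ \mathrm{odd}}a_kz^{n_k}\Big).
\]
Let $R_k:=2^{-64^{-k}}$. Divide $\D$ into the disk $\mathcal A_0:=\{|z|\leq R_0\}$ and the annuli $\mathcal A_k:=\{R_{k-1}<|z|\leq R_k\}$. Since $\frac12s\leq1-2^{-s}\leq s$ for $0\leq s\leq1$, both $1-R_k$ and the radial width of $\mathcal A_k$ are at least $\frac12\,64^{-k}$.

\begin{lemma}\label{lem:series}
The map $\psi$ belongs to $\mathcal P$. On $\mathcal A_k$ we have
\[
\tfrac18a_k\leq|\psi|\leq7a_k,\qquad |\psi'|\leq C\,64^ka_k,
\]
and the distance from $0$ to $\mathcal A_k$ in the metric $|\psi|^4|\dd z|^2$ is at least $s_k/128$.
\end{lemma}

\begin{proof}
Fix $z\in\mathcal A_k$ and let $m_j:=a_j|z|^{n_j}$, so that $m_{j+1}=(a_{j+1}/a_j)\,|z|^{64^j}m_j$. We have $|z|^{64^j}>\frac12$ for $j<k$, and $|z|^{64^k}\leq\frac12$. Hence
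\[
m_{j+1}\geq2m_j\ \ (j<k),\qquad m_{k+1}\leq4m_k,\qquad m_{j+1}\leq2^{-61}m_j\ \ (j>k).
\]
It follows that $\sum_jm_j\leq7m_k$. It also follows that the terms $m_j$ with $j\equiv k\pmod2$ and $j\neq k$ have sum at most $(\frac13+2^{-58})m_k\leq\frac12m_k$. So one component of $\psi(z)$ has modulus at least $\frac12m_k$. For $k\geq1$ we have $n_k\leq2\cdot64^{k-1}$, which gives $\frac14a_k\leq m_k\leq a_k$, and $m_0=a_0$. This proves the bounds on $|\psi|$.

In particular, $|\psi|\leq56a_k$ on $\{|z|\leq R_{k+1}\}$. Cauchy's estimate on a disk of radius $R_{k+1}-R_k$ then gives the bound on $\psi'$.

A path that crosses $\mathcal A_j$ has length at least
\[
\frac{a_j^2}{64}\cdot\frac{64^{-j}}2\ =\ \frac{\varepsilon_j}{128}.
\]
This proves the distance estimate and, since $s_k\to\infty$, completeness. Finally, the smooth function $\varphi:=\sum_j\varepsilon_j^2|z|^{2\cdot64^j}$ is bounded by $\sum\varepsilon_j^2$. Each of its terms is subharmonic, and $|z|^{2\cdot64^k-2}\geq2^{-128}$ on $\mathcal A_k$. So on $\mathcal A_k$,
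\[
\Delta\varphi\ \geq\ 4\,\varepsilon_k^2\,64^{2k}|z|^{2\cdot64^k-2}\ \geq\ 2^{-126}a_k^4\ \geq\ 2^{-126}\,7^{-4}|\psi|^4 .
\]
A multiple of $\varphi$ therefore shows that $\psi\in\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Apply Propositions~\ref{prop:transplant} and~\ref{prop:structure} to this $\psi$, with a fixed small $\lambda$ on which the constants may depend. On $\mathcal A_k$, the estimates \eqref{eq:bounds} and Lemma~\ref{lem:series} give $\rho\geq a_k^2/C$ and $|q|\leq C\,64^ka_k^2$. Since $|w|\geq\frac15$, on $\mathcal A_k\times\R$ we obtain
\[
|A|^2\ =\ \frac{2|q|^2}{\rho^4|w|^2}\ \leq\ C\,\frac{64^{2k}}{a_k^4}\ =\ C\varepsilon_k^{-2}\ \leq\ C\,G(s_k).
\]
By \eqref{eq:lower}, \eqref{eq:bounds} and Lemma~\ref{lem:series}, we have $s_k\leq Cr$ on the same set. The result follows because $G$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
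On a minimal hypersurface of $\R^4$, the Gauss equation gives $\Scal=-|A|^2$ and $\Ric\geq-|A|^2$.

Suppose that the integral converges. Take the hypersurface of Theorem~\ref{thm:growth} with $c=0$, and dilate it by the factor $C$. This multiplies $r$ by $C$ and $|A|^2$ by $C^{-2}$, so the new hypersurface satisfies $\Scal\geq-G(r)$. It is not a cylinder, by the proof of Theorem~\ref{thm:cylinder}.

Suppose that the integral diverges. A complete manifold with $\Ric\geq-G(r)$, where $G$ is positive and nondecreasing and $\int^\infty G^{-1/2}=\infty$, satisfies the Omori--Yau maximum principle for the Laplacian \cite{Bor12}. By the theorem of \cite{DKSV17} stated in the introduction, every complete minimal hypersurface of $\R^4$ with $\det A\equiv0$ and $\Scal\geq-G(r)$ is then a cylinder.
\end{proof}

\section{Complete hypersurfaces that escape the known rigidity theorems}\label{sec:rigidity}

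\noindent Both remaining theorems come from the explicit formulas \eqref{eq:forms} and \eqref{eq:splitting}.

\subsection{Proof of Theorem~\ref{thm:deformable}}
\noindent Let $c=0$, let $(\rho,f,q)$ be a solution constructed in the proof of Theorem~\ref{thm:mechanism}, and let $M:=(\D\times\R,\mathrm g)$. The system \eqref{eq:system} and the metric $\mathrm g$ are unchanged when $q$ is replaced by $e^{i\vartheta}q$. Proposition~\ref{prop:structure} therefore gives isometric minimal immersions $X_\vartheta:M\to\R^4$ with
\[
A_\vartheta\ =\ \re\,(e^{i\vartheta}qw\,\dd z^2).
\]
They depend smoothly on $\vartheta$ once the frame is fixed at one point. This is the associated family, whose local existence is classical (see \cite{DG85b}). If $X_\vartheta$ and $X_{\vartheta'}$ differ by a rigid motion on an open set, then $A_\vartheta=\pm A_{\vartheta'}$ on a smaller open set. Since $q\not\equiv0$, this forces $\vartheta-\vartheta'\in\pi\mathbf Z$.

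For the other assertions it suffices to consider open sets on which $q\neq0$. There the Gauss equation shows that $\partial_t$ spans the nullity of the curvature tensor of $M$. In a three-dimensional Riemannian product, the direction of a one-dimensional factor is parallel and lies in this nullity. But $w=t+if$ and $w'=1$, so by \eqref{eq:splitting} the field $\partial_t$ is not parallel. Hence $M$ is nowhere a product.

On a cone, the generators span $\ker A$ and are orthogonal to the spheres about the vertex. This is excluded because $\partial_t^\perp$ is a contact structure.

Finally, suppose that $X_\vartheta$ is ruled by planes on an open set. Then $A_\vartheta$ vanishes on each ruling. A $2$-plane that does not contain $\partial_t$ projects isomorphically onto $\partial_t^\perp$, where $A_\vartheta\neq0$, so every ruling is tangent to $\partial_t$. Let $V\perp\partial_t$ be a nonzero vector tangent to a ruling. Since the ruling is totally geodesic, $\nabla_V\partial_t$ is tangent to it, and is therefore a real multiple of $V$. This contradicts \eqref{eq:splitting}, because $1/(t+if)$ is not real. \qed

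\medskip
\textit{Remark.} The products $X_\vartheta\times\mathrm{id}_{\R^{n-3}}$ are complete deformable hypersurfaces of $\R^{n+1}$. Hence in no dimension $n\geq3$ can the exclusion of $L^3\times\R^{n-3}$ in \cite{DG90} be relaxed to the exclusion of $L^2\times\R^{n-2}$.

\subsection{Proof of Theorem~\ref{thm:spaceforms}}
\noindent Apply Theorem~\ref{thm:growth} with $G(r)=(1+r)^{2+2\delta}$ and $c=\pm1$. This gives the bound on $|A|$. No open subset is totally geodesic, since $q\not\equiv0$. As before, we may work where $q\neq0$, so that $\ker A$ is spanned by the unit field $\partial_t$.

A generalized cone in $\Hyp^4$ is the union of the geodesics that meet an umbilical hypersurface orthogonally along a surface contained in it. These geodesics are tangent to $\ker A$, and they are orthogonal to all the parallel hypersurfaces. So $(\ker A)^\perp$ is integrable, whereas in our example it is a contact structure.

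Now consider the unit tangent bundle of a minimal surface $L\subset\R^5$ with orthonormal tangent frame $e_1,e_2$ and second fundamental form $\alpha$. It is mapped into $\Sph^4$ by $v=\cos\tau\,e_1+\sin\tau\,e_2$, and the induced metric is
\[
(\dd\tau+\langle\dd e_1,e_2\rangle)^2+|\alpha(v,\cdot)|^2 .
\]
The circles parametrized by $\tau$ are tangent to $\ker A$. The surface $L$ is $1$-isotropic when its curvature ellipse is a circle, and then $|\alpha(v,\cdot)|^2$ does not depend on $\tau$. So the unit field spanning $\ker A$ is a Killing field. In our example, the coefficient $\rho^2|w|^2=\rho^2(\sin^2t+\sinh^2f)$ in \eqref{eq:forms} depends on $t$, so $\partial_t$ is not a Killing field on any open set. \qed

\end{document}
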